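# A Ceiling on Photon Assisted Hopping on the Double Helix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We briefly review the evidence on whether the millimeter wave conductivity of DNA is electronic, and note that comparing single and double strands cannot by itself exclude photon assisted hopping. We then prove an inequality that limits this mechanism directly. In any tight-binding network whose site energies have probability density at most $\rho$, the part of the transfer probability between two sites that contributes to absorption below a frequency $\Omega$ is at most $\frac{\pi}{2}\rho\hbar\Omega$, up to explicit thermal corrections. The inequality holds for all transfer integrals, assumes no localization, and is optimal to within a factor of 3.4. It bounds the AC conductivity in terms of the spin susceptibility and the range of charge transfer. Taking 50 spins per million base pairs and a transfer exponent as small as 0.2 Å$^{-1}$, we find that photon assisted hopping supplies less than 0.1% of the water-like loss reported for hydrated films and less than 15% of that for dry films.

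## 1 Overview

Two kinds of experiment bear on the motion of electrons along DNA. Photochemical experiments inject a charge at one site and detect it a distance $r$ away. Their results are usually summarized by an efficiency $e^{-\beta r}$, with $\beta$ ranging from about 0.2 Å$^{-1}$ [1] to about 1 Å$^{-1}$ [2]. Electrical experiments measure a conductivity. Long molecules with well controlled contacts are insulators at DC [3]. Contactless measurements nevertheless find substantial microwave and far infrared absorption, which was first ascribed to hopping between localized electronic states [4].

Armitage, Briman and Grüner [5] (see also [6]) measured films between 100 GHz and 1 THz as a function of humidity. They found the same conductivity for single and double strands, and described it by Debye relaxation of the adsorbed water. They concluded that the loss is due to water and not to photon assisted hopping. Electronic contributions have since been argued for again. Hübsch *et al.* [7] obtained low frequency absorption from states introduced by water, and Kitano *et al.* [8] attributed the microwave loss of dry powders to carriers on the strands.

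The arguments against hopping in [5] give no numerical limit, and both have gaps. A small DC conductivity says little about the AC response of a chain, since one weak bond blocks the former and hardly affects the latter. The strand comparison presumes that weaker stacking means weaker absorption. We show below that for photon assisted hopping the reverse can be true.

Existing theory does not supply such a limit either. Mott's formula [9] is an asymptotic law derived from resonant pairs of states. The closest rigorous result is that of Klein, Lenoble and Müller [10] (see also [11]). For the Anderson model on a cubic lattice, with a localized Fermi level and at zero temperature, they bound the averaged conductivity by a multiple of $\omega^2\ln^{m+2}(1/\omega)$ in $m$ dimensions. Their theorem concerns the limit $\omega\to0$ and independent, identically distributed site energies. Its numerical constant exceeds $10^6$ for a chain, and it does not decrease with the density of states. It cannot be applied to a lightly doped molecule at 100 GHz and room temperature.

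Here we prove a bound that holds at every frequency and every positive temperature, for arbitrary sequences and transfer integrals and for correlated site energies. Apart from a small explicit remainder, it is proportional to the density of states at the Fermi level, which magnetic measurements determine. It also gives a quantitative link between the two kinds of experiment above. Like [10], the proof rests on the $2\times2$ determinant introduced by Minami [12], which we treat by a Schur complement as in [13]. A Minami estimate proportional to the density of states was obtained in the localized regime by Germinet and Klopp [14]. The new step is to compare the determinant with the Kubo formula separately for each pair of sites, so that no localization estimate enters.

## 2 Theoretical Details

Photon assisted hopping is absorption by independent carriers in a frozen random environment. We describe it by a finite real symmetric random matrix $H$, acting on orbitals $a,b,\dots$ with fixed coordinates $x_a$ along the field. The orbitals may belong to bases, backbone, water or counterions. The diagonal elements are the site energies $V_a$, and the off-diagonal elements are arbitrary. Brackets denote the average over $H$. Our one assumption on the disorder is the following.

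*Given all the other matrix elements, each $V_b$ has a probability density no larger than $\rho$.*

This allows any sequence of mean energies. If the fluctuations about them are Gaussian with conditional standard deviation at least $s$, then $\rho=1/(s\sqrt{2\pi})$.

The same $\rho$ applies when the carriers have polarized such an environment and become self-trapped. The Gaussian weight is then multiplied by the carriers' partition function, whose logarithm is convex in $V_b$. The conditional density $p$ therefore obeys $p(V)\ge p(V_0)\exp[k(V-V_0)-(V-V_0)^2/2s^2]$ for every $V_0$ and some slope $k$. Integrating over $V$ gives $p(V_0)\le1/(s\sqrt{2\pi})$.

Let $E_i,\psi_i$ be the eigenvalues and real orthonormal eigenvectors. Let $f$ be the Fermi function at temperature $T$ and chemical potential $\mu$, and set

$$\phi(E)=-f'(E)=\frac{1}{4k_BT\cosh^2[(E-\mu)/2k_BT]},\qquad \phi_i=\phi(E_i).$$

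For a sample of volume $\mathcal V$ the Kubo formula, including spin, is

$$\sigma_1(\omega)=\frac{2\pi e^2\omega}{\mathcal V}\Big\langle\sum_{E_i<E_j}|x_{ij}|^2(f_i-f_j)\,\delta(E_j-E_i-\hbar\omega)\Big\rangle .\tag{1}$$

We characterize the absorption by the dielectric strength of the transitions below a frequency $\Omega$,

$$\Delta\epsilon(\Omega)=\frac{2}{\pi\epsilon_0}\int_0^\infty\frac{\sigma_1(\omega)}{\omega^2}\,\frac{\Omega^2}{\Omega^2+\omega^2}\,\frac{y}{\sinh y}\,d\omega,\qquad y=\frac{\hbar\omega}{2k_BT}.\tag{2}$$

The integrand is nonnegative, so a bound on $\Delta\epsilon$ limits the absorption in any band. Below 1 THz at room temperature, $y/\sinh y>0.998$.

Charge transfer is described by launching a wave packet near the Fermi level from site $a$ and observing it at $b$ for a time of order $1/\Omega$:

$$W_{ab}(\Omega)=\Omega\int_0^\infty e^{-\Omega t}\,\Big\langle\big|[e^{-iHt/\hbar}\phi(H)^{1/2}]_{ba}\big|^2\Big\rangle\,dt .\tag{3}$$

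We write $W_{ab}(0)$ for the long time limit $\Omega\to0$. By unitarity $\sum_bW_{ab}=D_a$, where $D_a=\langle\phi(H)_{aa}\rangle$ is the thermally averaged local density of states. Thus $W_{ab}/D_a$ is a transfer probability.

Let $D$ be the mean of $D_a$ over the sites. The spin susceptibility per site is $2\mu_B^2D$, the same as that of $c=2k_BTD$ free spins. Since $dE_i/dV_b=\psi_i(b)^2$, any $h\ge0$ that does not depend on $V_b$ obeys the spectral averaging identity

$$\int dV_b\sum_i\psi_i(b)^2h(E_i)=\int h(E)\,dE .\tag{4}$$

Taking $h=\phi$ gives Wegner's bound $D\le\rho$ [15], whatever the doping.

## 3 Results

We first express the absorption through the transfer probabilities. This is the quantum form of the relation between AC conductivity and mean square displacement [16]. Fix two sites $a\ne b$ and write

$$p_{ij}=\psi_i(a)\psi_j(b),\qquad \eta=\frac{\hbar\Omega}{2},\qquad \ell_{ij}=\frac{4\eta^2}{(E_i-E_j)^2+4\eta^2}.$$

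Expanding Eq. 3 in eigenstates gives $W_{ab}(\Omega)=\langle\sum_{i,j}p_{ij}p_{ji}\sqrt{\phi_i\phi_j}\,\ell_{ij}\rangle$. Only terms with $E_i=E_j$ survive as $\Omega\to0$, so

$$W_{ab}(0)-W_{ab}(\Omega)=-2\Big\langle\sum_{E_i<E_j}p_{ij}p_{ji}\sqrt{\phi_i\phi_j}\;\ell_{ij}\Big\rangle .\tag{5}$$

Orthogonality of $\psi_i$ and $\psi_j$ gives $|x_{ij}|^2=-\sum_{a<b}(x_a-x_b)^2p_{ij}p_{ji}$. The Fermi function obeys $(f_i-f_j)/(E_j-E_i)=\sqrt{\phi_i\phi_j}\,\sinh y/y$ at $y=(E_j-E_i)/2k_BT$. Inserting both in Eqs. 1 and 2, we obtain

$$\Delta\epsilon(\Omega)=\frac{2e^2}{\epsilon_0\mathcal V}\sum_{a<b}(x_a-x_b)^2\,\big[W_{ab}(0)-W_{ab}(\Omega)\big].\tag{6}$$

Only charge that arrives late contributes. Our main result is that the late part has a ceiling.

*For every network of Section 2, every pair $a\neq b$, every $\mu$, and all $T,\Omega>0$,*

$$W_{ab}(0)-W_{ab}(\Omega)\le\frac{\pi\hbar\Omega}{2\gamma}\,\big[A\rho D_a+A\kappa D_b+\kappa^2\big],\tag{7}$$

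*where*

$$\gamma=\frac2\pi\int_0^\infty\frac{e^{-\hbar\Omega w/2k_BT}}{1+w^2}\,dw,\qquad A=1+2.1\,\frac{\hbar\Omega}{k_BT},\qquad \kappa=\frac{\hbar\Omega}{32\pi(k_BT)^2}.$$

At $\Omega/2\pi=100$ GHz and 300 K these constants are $\gamma=0.973$, $A=1.034$ and $\kappa=0.0062$ eV$^{-1}$. The right side of Eq. 7 is then close to $\frac\pi2\rho\hbar\Omega D_a$ for the densities of states considered below. The proof has three steps.

The first step replaces Eq. 5 by a determinant. Let $g(u)=\eta/(u^2+\eta^2)$ and $g_i=g(E_i-E)$. Then $\frac{2\eta}{\pi}\int g_ig_j\,dE=\ell_{ij}$, and we claim that

$$\frac{2\eta}{\pi}\int\phi(E)\,g_ig_j\,dE\ \ge\ \gamma\sqrt{\phi_i\phi_j}\;\ell_{ij}.\tag{8}$$

Put $E=\bar E+u$, with $\bar E$ the midpoint of the two levels, and let $u_0=|E_i-E_j|/2$. The weight $g_ig_j$ is even in $u$. We may therefore replace $\phi$ by its even part, which is at least

$$h(u)=\sqrt{\phi(\bar E+u)\phi(\bar E-u)}=\frac{1/2k_BT}{\cosh[(\bar E-\mu)/k_BT]+\cosh(u/k_BT)} .$$

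Here $h(u_0)=\sqrt{\phi_i\phi_j}$, and $h(u)\ge h(u_0)$ for $|u|\le u_0$. For $|u|=u_0+w$ with $w>0$, we have $h(u)\ge h(u_0)e^{-w/k_BT}$ and the weight is $g(w)g(w+2u_0)$. Both $e^{-w/k_BT}$ and $g(w+2u_0)$ decrease with $w$. By Chebyshev's integral inequality, the mean of $e^{-w/k_BT}$ with this weight is at least its mean with the weight $g(w)$, which is $\gamma$. Since $\gamma\le1$, Eq. 8 follows.

Now let $\Gamma=g(H-E)$. The Cauchy–Binet formula gives

$$M(E)\equiv\Gamma_{aa}\Gamma_{bb}-\Gamma_{ab}^2=\sum_{i<j}g_ig_j\,(p_{ij}-p_{ji})^2 .$$

Use $-p_{ij}p_{ji}\le\frac14(p_{ij}-p_{ji})^2$ in Eq. 5. Every term is then nonnegative, so Eq. 8 can be applied term by term:

$$W_{ab}(0)-W_{ab}(\Omega)\le\frac{\eta}{\pi\gamma}\int\phi(E)\,\langle M(E)\rangle\,dE .\tag{9}$$

The second step averages over the single energy $V_b$. Let $G=(H-E-i\eta)^{-1}$, so that $\Gamma=\eta\,G^\dagger G$, and let $\mathbf a,\mathbf b$ be the unit vectors of the two sites. Then $M$ is a Gram determinant:

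$$M=S\,\Gamma_{bb},\qquad S=\eta\min_{\zeta\in\mathbb C}\|G\mathbf a-\zeta\,G\mathbf b\|^2\le\Gamma_{aa}.$$

Raising $V_b$ by $\lambda$ changes $G$ into

$$G-\frac{\lambda}{1+\lambda G_{bb}}\,G\mathbf b\,\mathbf b^{T}G .$$

This multiplies $G\mathbf b$ by a nonzero number and adds a multiple of $G\mathbf b$ to $G\mathbf a$. Hence $S$ *does not depend on* $V_b$. The other factor satisfies $\int\Gamma_{bb}\,dV_b=\pi$ by Eq. 4.

We also need to cut off the tails of the Lorentzian. Let $g^<$ be $g$ restricted to $|u|\le4k_BT$, and let $\Gamma^<=g^<(H-E)$. Outside this interval $g\le\eta/(4k_BT)^2=\pi\kappa$, so $\Gamma\le\Gamma^<+\pi\kappa$ as matrices. The quantity $S_+=\max(S-\pi\kappa,0)$ is independent of $V_b$, and it is at most $\Gamma^<_{aa}$ for every value of $V_b$. Therefore

$$\langle M\rangle\le\langle S_+\Gamma_{bb}\rangle+\pi\kappa\langle\Gamma_{bb}\rangle\le\pi\rho\,\langle\Gamma^<_{aa}\rangle+\pi\kappa\,\langle\Gamma^<_{bb}\rangle+\pi^2\kappa^2 .\tag{10}$$

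The third step integrates over $E$. The function $\ln\phi$ is concave, with slope at most $1/k_BT$ in magnitude. Hence $\phi(E_i+u)+\phi(E_i-u)\le2\phi_i\cosh(u/k_BT)$. Because $[\cosh(u/k_BT)-1]/u^2$ increases with $|u|$,

$$\int\phi(E)\,g^<(E_i-E)\,dE\le\phi_i\Big[\pi+2\eta\,\frac{\cosh4-1}{4k_BT}\Big]\le\pi A\,\phi_i .$$

It follows that $\int\phi\,\langle\Gamma^<_{aa}\rangle\,dE\le\pi AD_a$, and likewise for $b$. With Eq. 10 and $\int\phi\,dE=1$, this gives

$$\int\phi\,\langle M\rangle\,dE\le\pi^2\big[A\rho D_a+A\kappa D_b+\kappa^2\big].$$

Substitution in Eq. 9 completes the proof of Eq. 7.

The constant in Eq. 7 is nearly the best possible. Take an isolated pair with transfer integral $J>0$, and independent site energies uniform on an interval of length $1/\rho$ centered on $\mu$. With $\xi=V_a-V_b$, the level splitting is $\sqrt{\xi^2+4J^2}$ and $-p_{12}p_{21}=J^2/(\xi^2+4J^2)$. The integral of $\sqrt{\phi_1\phi_2}$ over the mean energy is $y/\sinh y\le1$. Equation 5 then gives

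$$W_{ab}(0)-W_{ab}(\Omega)\le\rho^2\!\int\!\frac{2J^2}{\xi^2+4J^2}\,\frac{4\eta^2\,d\xi}{\xi^2+4J^2+4\eta^2}=\frac\pi2\rho^2\hbar\Omega\,F\Big(\frac{2J}{\hbar\Omega}\Big),\tag{11}$$

$$F(x)=x\Big(1-\frac{x}{\sqrt{1+x^2}}\Big).$$

This becomes an equality in the limit $J,\hbar\Omega\ll k_BT\ll1/\rho$, in which also $D_a\to\rho$. The maximum of $F$ is $0.300$, at $x=0.786$. The prefactor in Eq. 7 therefore cannot be lowered by as much as a factor of 3.4.

Equation 11 also shows the difficulty with the strand comparison. At 100 GHz a well stacked pair with $J=50$ meV has $F<0.0021$. Loosening it to $J=0.16$ meV gives $F=0.30$, which *raises* its contribution more than a hundredfold. Poor stacking is thus no guarantee of weak absorption. Equation 7 holds for either conformation.

We now specialize to a film of separate molecules, with $N$ orbitals in all. There is one orbital per base pair, with spacing $d$ and film volume $v$ per base pair. If the molecules have no preferred direction in the plane of the film, $(x_a-x_b)^2$ averages to at most $(nd)^2/2$ for sites $n$ steps apart. Let $P_n=\sum_aW_{a,a+n}(0)/ND$ be the mean long time probability of transfer by $n$ steps. Since $W_{ab}(\Omega)\ge0$, each bracket in Eq. 6 is bounded both by $W_{ab}(0)$ and by Eq. 7. Summing over $a$ gives

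$$v\,\Delta\epsilon(\Omega)\le\frac{e^2d^2}{\epsilon_0}\,D\sum_{n\ge1}n^2\min(P_n,P_*),\qquad P_*=\frac{\pi\hbar\Omega}{2\gamma}\Big[A(\rho+\kappa)+\frac{\kappa^2}{D}\Big].\tag{12}$$

Transfer that is more efficient than $P_*\approx\frac\pi2\rho\hbar\Omega$ cannot raise this bound.

For a sufficiently disordered stack, the sum in Eq. 12 is bounded uniformly in the sequence and the length. We include the short argument, which is the fractional moment method of [17]. Suppose that only neighbors are coupled, with $0<|J_k|\le J$ and $2\rho J<1/\mathrm e$. The spectrum is simple, so $W_{ab}(0)=\langle\sum_i\phi_i\psi_i(a)^2\psi_i(b)^2\rangle$. For $a<b$ the eigenvalue equation gives $\psi_i(a)=U(E_i)\psi_i(b)$, where

$$U=\prod_{k=a}^{b-1}\frac{-J_k}{z_k},\qquad z_1=V_1-E,\qquad z_k=V_k-E-\frac{J_{k-1}^2}{z_{k-1}}.$$

Normalization gives $\psi_i(a)^2\le U^2/(1+U^2)\le|U|^\alpha$ for $0<\alpha<1$. The function $U$ does not involve $V_b$, so Eq. 4 yields $W_{ab}(0)\le\rho\int\phi\,\langle|U|^\alpha\rangle\,dE$. The finitely many energies at which some $z_k$ vanishes carry no weight in Eq. 4. Averaging over $V_{b-1},\dots,V_a$ in turn contributes at most $(2\rho J)^\alpha/(1-\alpha)$ at each step. The choice $1-\alpha=1/\ln(1/2\rho J)$ gives

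$$DP_n\le\rho\,q^{\,n},\qquad q=2\mathrm e\rho J\ln\frac1{2\rho J}<1 .\tag{13}$$

Equations 12 and 13 reproduce the logarithmic power of [10] for a chain, now with explicit constants at finite frequency. We make no claim to improve that power.

## 4 Discussion

The inequalities above are exact within the model of Section 2. Comparing them with experiment requires a reference signal and values of $\rho$, $D$ and $P_n$, which we now specify. We take $T=300$ K, $\Omega/2\pi=100$ GHz and $d=3.4$ Å, so that $e^2d^2/\epsilon_0=2.09$ eV nm$^3$.

As reference signals we use the two Debye curves that bracket the data of [5] after normalization by the water volume fraction. The dry curve has one relaxation, of strength 1.9 and time 170 fs. The wet curve adds one of strength 74.8 and time 8.5 ps. A relaxation of strength $\Delta$ and time $\tau$ contributes to Eq. 2, from the measured decade alone and with $y/\sinh y$ set to one,

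$$\frac{2\Delta\,\Omega\tau}{\pi(1-\Omega^2\tau^2)}\Big[\arctan x-\Omega\tau\arctan(\Omega\tau x)\Big]_{x=1}^{x=10}.$$

This gives 0.080 for the dry curve and 1.95 for the wet one. The hydration data of [5] correspond to at least 2.5 water molecules per nucleotide when dry, and 16.1 at 84% humidity. With 0.030 nm$^3$ per molecule, the signals $v\Delta\epsilon$ are 0.0119 nm$^3$ and 1.88 nm$^3$ per base pair.

Simulations give a reorganization energy $\lambda_r\approx1.1$ eV for hole transfer between neighboring bases [18]. For independent fluctuations this means $s=\sqrt{\lambda_rk_BT}\approx0.17$ eV. We adopt $\rho=2.5$ eV$^{-1}$, for which $P_*<1.8\times10^{-3}$ whenever $D\ge10^{-3}$ eV$^{-1}$. The product $DP_*$ increases with $D$, so smaller densities of states only strengthen the limits.

Mizoguchi and coworkers found no intrinsic spin resonance in purified salmon DNA [19], and about 0.2% spins per base pair in crude powder [20]. We take $c=5\times10^{-5}$ as representative of purified material and $c=2\times10^{-3}$ for crude material. We also consider arbitrary doping, using only $D\le\rho$. The magnetism of DNA has itself been disputed [21], so $c$ would best be measured on the same films.

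Finally, we assume $P_n\le e^{-\beta nd}$, with $\beta$ taken from the photochemical experiments. This is an identification and not a theorem, since those experiments do not prepare the wave packet of Eq. 3. It is needed only at distances where $e^{-\beta nd}<P_*$. The sum in Eq. 12 is then at most $6.7\times10^{-3}$ for $\beta=1$ Å$^{-1}$ and $0.80$ for $\beta=0.2$ Å$^{-1}$. Table 1 gives the resulting limits.

**Table 1.** Upper limits on the fraction of the reference signal between 100 GHz and 1 THz, weighted as in Eq. 2, that photon assisted hopping can supply. Here $\beta$ is in Å$^{-1}$, and "none" means that the bound exceeds the signal.

| Material | $D$ (eV$^{-1}$) | wet, $\beta=1$ | wet, $\beta=0.2$ | dry, $\beta=1$ | dry, $\beta=0.2$ |
|---|---|---|---|---|---|
| purified | $10^{-3}$ | $8\times10^{-6}$ | $9\times10^{-4}$ | $1.2\times10^{-3}$ | 0.14 |
| crude | 0.04 | $3\times10^{-4}$ | 0.036 | 0.047 | none |
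| any doping | $\le2.5$ | 0.019 | none | none | none |

For purified DNA the mechanism cannot account for either signal, even with $\beta=0.2$ Å$^{-1}$. For $\beta=1$ Å$^{-1}$, no level of doping lets it account for the wet signal. If the wet data lie below the bulk water curve by some factor, the wet entries should be multiplied by that factor. Without the ceiling, every entry would be about six to eight times larger, and the dry film would give no limit at $\beta=0.2$ Å$^{-1}$.

Two statements about purified DNA need no input from photochemistry. Since $\sum_{n\le50}n^2=42925$, all pairs of sites up to 50 base pairs apart together supply less than 9% of the wet signal, however well they are coupled. For a weakly coupled stack with $J\le30$ meV, Eq. 13 gives $q=0.774$. It then limits the whole contribution to 14% of the wet signal, for every sequence and length.

Equation 12 also survives an infinite repulsion between two carriers on the same site of a nearest neighbor stack. The carriers then cannot pass each other, their charge moves as spinless fermions, and their spins are free [22]. The factor of 2 in Eq. 1 is lost, while $\phi\le f/k_BT$ gives $D\le c/k_BT$. The limits in terms of $c$ are unchanged.

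The analysis does not cover hopping driven by motion of the environment, which includes the polaron mechanism suggested in [8]. It also omits long range interactions between carriers and local field corrections. Transfer between molecules is included in Eqs. 6 and 7 but not in Table 1. Lastly, an upper limit on one mechanism does not identify the absorber. The evidence for water remains the humidity dependence and spectral shape measured in [5, 6].

## 5 Conclusion

We have shown that the contribution of any pair of sites to photon assisted hopping has a ceiling, set by the frequency, the width of the disorder and the density of states. The ceiling does not depend on the transfer integrals, and an isolated resonant pair comes within a factor of 3.4 of it. It converts a spin susceptibility and a transfer range into an absolute limit on the AC conductivity. With the inputs stated for purified DNA, that limit is at least three orders of magnitude below the reference signal for hydrated films, and at least seven times below that for dry films. The exclusion of photon assisted hopping proposed by Armitage, Briman and Grüner thereby becomes quantitative, and no longer depends on the DC resistance or on a single strand control.
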